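\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\V}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
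\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Uh}{U_\hbar}
\newcommand{\one}{\mathbf 1}
\newcommand{\GrG}{\mathrm{Gr}_{\check G}}
\newcommand{\GrL}{\mathrm{Gr}_{\check L}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{A short proof of equivariant Levi restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a Levi subgroup of a connected complex reductive group $G$. Macerato, Wei and Yu proved that the loop-rotation equivariant cohomology of the regular sheaf on $\GrG$, with supports in $\GrL$, is the algebra $D_\hbar(G/U,\psi_L)$ of partially Whittaker-twisted differential operators. We give a short proof. For each representation $V$, both sides embed in the Kostant--Whittaker reduction of $V$ with scalars extended to $Z_\hbar(\fl)$. For each component of $\GrL$ the two images are saturated and agree generically, so they are equal. The argument needs no gluing and no $\Gamma$-function correction, and it does not use the torus case or the case $\hbar=0$ of the theorem.
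\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Equivariant geometric Satake}
Fix a connected complex reductive group $G$ with dual group $\check G$, and write $\cO=\C[[t]]$, $\cK=\C((t))$. Geometric Satake attaches to $V\in\Rep(G)$ a perverse sheaf $\IC_V$ on $\GrG=\check G(\cK)/\check G(\cO)$. It is equivariant for $\hat G:=\check G(\cO)\rtimes\mathbb G_m$, where $\mathbb G_m$ rotates loops. The algebra $\C[G]$ gives a ring object, the regular sheaf $\IC_{\mathrm{reg}}$. Bezrukavnikov and Finkelberg \cite{BF} described the cohomology of $\IC_V$ by intertwiners of the universal Whittaker module $\cW$:
\begin{equation}\label{eq:BF}
H_{\hat G}(\GrG,\IC_V)\ \cong\ \kappa(V):=\Hom_{\Uh(\fg)}(\cW,V\otimes\cW).
\end{equation}

\subsection{Corestriction to the torus}
Ginzburg and Riche \cite{GR} described the equivariant costalks of $\IC_V$ at the torus-fixed points by intertwiners of the universal Verma module. Ginzburg and Kazhdan \cite{GK} later characterized both the costalks and these intertwiners inside the extension of scalars of \eqref{eq:BF} to the torus. Each is the submodule killed by the ideal of a fixed point.

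\subsection{Corestriction to a Levi}
Let $L\subset G$ be a standard Levi subgroup, $i_L\colon\GrL\to\GrG$ the inclusion, and $\hat L:=\check L(\cO)\rtimes\mathbb G_m$. Let $\psi_L$ be a character of $\fu=\operatorname{Lie}U$ that is nonzero on exactly those simple root spaces which lie in $\fl$.

Without loop rotation, Macerato \cite{Ma} identified the cohomology of $i_L^!\IC_{\mathrm{reg}}$ with the functions on $T^*(G/U,\psi_L)$. Gannon \cite{Ga} expressed these functions as invariants of the universal centralizer. Ginzburg \cite[Theorem 2.1.2]{Gi} extended Macerato's result to all reductive subgroups, by describing the image of the map that forgets supports. He also indicates, omitting the proofs, a version with loop rotation whose answer is a quantum Hamiltonian reduction. The quantization of Macerato's theorem is due to Macerato, Wei and Yu \cite{MWY}. Theirs is the only complete proof known to us.

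\subsection{Main result}
Put $\M=\Uh(\fg)/\Uh(\fg)\fu^{\psi_L}$, where $\fu^{\psi_L}=\{x-\psi_L(x)\mid x\in\fu\}$. We reprove the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{MWY}}]\label{thm:main}
For every $G$ and $L$ as above, there is an isomorphism of $Z_\hbar(\fl)$-algebras
\[
\Psi\colon\ D_\hbar(G/U,\psi_L):=(\C[G]\otimes\M)^U\ \xrightarrow{\ \sim\ }\ H_{\hat L}(\GrL,i_L^!\IC_{\mathrm{reg}}).
\]
It is $G$-equivariant, and on multiplicity spaces it gives isomorphisms, natural in $V\in\Rep(G)$,
\[
\Psi_V\colon\ \sA(V):=\Hom_{\Uh(\fg)}(\M,V\otimes\M)\ \xrightarrow{\ \sim\ }\ \sH(V):=H_{\hat L}(\GrL,i_L^!\IC_V).
\]
\end{theorem}

The product on the right is induced by the lax monoidal structure of $i_L^!$. The right action of $Z_\hbar(\fl)$ on $\M$ corresponds to the action of $H_{\hat L}(\mathrm{pt})$.

\begin{remark}[Normalizations]\label{rem:norm}
Our $\Psi_V$ is a bimodule map. It matches the characters of $Z(L)$ with the components of $\GrL$, and the grading of \S\ref{sec:modules} with the cohomological grading. For $L=G$ it is \eqref{eq:BF}. For other $L$ we do not compare its normalization with those of \cite{GR,Ma,MWY}.
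\end{remark}

\subsection{Strategy of the proof}
In \cite{MWY} two isomorphisms are built on two localizations, from \eqref{eq:BF} for $L$ and from \cite{GR}. They disagree on the overlap by a ratio of $\Gamma$-functions, which has to be computed before they can be glued. We instead construct two maps, both defined without localizing:
\[
\sA(V)\ \xrightarrow{\ \theta\ }\ \sB(V):=\kappa(V)\otimes_{Z_\hbar(\fg)}Z_\hbar(\fl)\ \xleftarrow{\ \iota\ }\ \sH(V).
\]
The map $\iota$ forgets supports. The map $\theta$ is composition with a generator of $\Ext^d(\cW,\M)\cong Z_\hbar(\fl)$, where $2d=\dim G-\dim L$. Both sources are graded by the characters $\chi$ of $Z(L)$. We prove two facts for each $\chi$.
\begin{enumerate}
\item The images of the two $\chi$-parts span the same subspace over the fraction field.
\item Each of these images is saturated, that is, has torsion-free cokernel.
\end{enumerate}
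Hence the images coincide, and $\Psi_V=\iota^{-1}\theta$. Multiplicativity is then formal.

Like \cite{MWY}, we take \eqref{eq:BF} as known, but we need it only for $G$. The other inputs are Kostant's theory and standard facts about the affine Grassmannian, all stated below. No result of \cite{MWY} is used.

The plan of comparing inside $\sB(V)$ is that of \cite{GK} for $L=T$, and of \cite{Ga,Gi} for $\hbar=0$. The reduction modulo $\hbar$ in \S\ref{sec:alg-sat} also follows \cite{GK}. Localization at one wall at a time is used in \cite{BF,GR,Ma}. For $L=T$ the functor $\Ext^d(\cW,-)$ is that of Whittaker coinvariants, a form of Soergel's functor \cite{So,Ba}; related descriptions of the base changes of $\kappa(V)$ appear in \cite[\S\S4.3--4.4]{BF}. What we add is the construction of $\theta$ for all $L$ and the two direct proofs of saturation.

\subsubsection*{Organization}
\S\ref{sec:prelim} collects notation and lists the properties required of $\theta$ and $\iota$. They are proved for $\iota$ in \S\ref{sec:geom} and for $\theta$ in \S\ref{sec:alg}. The theorem is deduced in \S\ref{sec:proof}.

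\subsection{Conventions}
As in \cite{MWY}, sheaves live on the side of the groups with a check. Cohomology has complex coefficients and is summed over all degrees. Modules over enveloping algebras are left modules. Functors on $\Rep(G)$ are extended to $\C[G]$ by direct sums.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Fix $T\subset B=TU\subset P=LU_P$, and put $U_L=U\cap L$. Gothic letters denote Lie algebras, bars denote opposite nilradicals, and $\fz=\operatorname{Lie}Z(L)$. We write $R\supset R_L$ for the roots, $W\supset W_L$ for the Weyl groups, $\rho$ for the half-sum of $R^+$, and $\Lambda=X^*(T)$. The letter $\chi$ denotes an element of
\[
X^*(Z(L))=\Lambda/\mathbb ZR_L=\pi_0(\GrL).
\]
The corresponding component $\GrL^\chi$ contains the point $t^\nu$ exactly when $\nu\in\chi$. For a character $\eta$ of a Lie algebra $\mathfrak m$, put $\mathfrak m^\eta=\{x-\eta(x)\mid x\in\mathfrak m\}$, and let $X^{\mathfrak m,\eta}$ be the part of a module $X$ killed by $\mathfrak m^\eta$.

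The $\C[\hbar]$-algebra $\Uh(\fg)$ is generated by $\fg$ with relations $xx'-x'x=\hbar[x,x']$. For a $\Uh(\fg)$-module $X$, the action on $V\otimes X$ is
\[
x(v\otimes m)=\hbar\,xv\otimes m+v\otimes xm .
\]
The functor $V\otimes-$ is exact and has the exact left adjoint $V^*\otimes-$.

Let $S=\operatorname{Sym}(\ft)[\hbar]$ be the ring of polynomials in $(y,\hbar)\in\ft^*\times\mathbb A^1$, and let $\F$ be its fraction field. We identify
\[
\cZ:=Z_\hbar(\fg)=S^W\ \subset\ \cZ_L:=Z_\hbar(\fl)=S^{W_L},
\]
so that in both cases $z$ acts by $z(y,\hbar)$ on highest weight vectors of weight $y-\hbar\rho$. The inclusion is then the parabolic Harish-Chandra homomorphism. For $\nu\in\Lambda$ put $\tau_\nu(s)=s(y+\hbar\nu,\hbar)$. The homomorphisms $\tau_\nu\colon\cZ\to\F$ are pairwise distinct, since $y+\hbar\nu$ and $y+\hbar\mu$ are generically not $W$-conjugate when $\nu\ne\mu$.

\subsection{Universal modules}\label{sec:modules}
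We define the Whittaker module using the maximal nilpotent subalgebra
\[
\fn:=\fu_L\oplus\bar\fu_P .
\]
It is the conjugate of $\bar\fu$ by the longest element of $W_L$. Its simple roots include those of $\fu_L$, so it has a nondegenerate character $\varphi$ that agrees with $\psi_L$ on $\fu_L$. Put
\[
\cW=\Uh(\fg)/\Uh(\fg)\fn^\varphi,\qquad \cW_L=\Uh(\fl)/\Uh(\fl)\fu_L^{\psi_L},\qquad\text{so that}\quad \M=\Uh(\fg)\otimes_{\Uh(\fp)}\cW_L .
\]
All pairs consisting of a maximal nilpotent subalgebra and a nondegenerate character are $G$-conjugate, so this choice does not affect \eqref{eq:BF}. We denote the generator of each module by $\one$.

Right multiplication $r_z$ makes $\cW$ a right $\cZ$-module, and makes $\cW_L$ and $\M$ right $\cZ_L$-modules. An element $z\in\cZ$, viewed in the center of $\Uh(\fg)$, acts on $\M$ by $r_z$.

Let $2\check\rho_\fn$ be the sum of the coroots of the roots in $\fn$. Give $\hbar$ and $\ft$ degree $2$, give $\fg_\gamma$ degree $2-\langle\gamma,2\check\rho_\fn\rangle$, and give $V_\nu$ degree $-\langle\nu,2\check\rho_\fn\rangle$. Both $\fn^\varphi$ and $\fu^{\psi_L}$ are graded subspaces, so $V\otimes\cW$ and $V\otimes\M$ are graded. The ring $\cZ_L$ receives its usual nonnegative grading.

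\subsection{Bimodule structures and intertwiners}\label{sec:intertwiners}
For $\xi\in\sA(V)$, $\xi'\in\sA(V')$ and $z\in\cZ_L$, put
\[
z\xi=\xi\circ r_z,\qquad \xi z=(\id\otimes r_z)\circ\xi,\qquad \xi'\star\xi=(\id_{V'}\otimes\xi)\circ\xi'\in\sA(V'\otimes V).
\]
The same formulas define a $\cZ$-bimodule structure and a product on the spaces $\kappa(V)$.

The groups $U$ and $Z(L)$ act diagonally on $V\otimes\M$, through the adjoint action on $\M$, and they commute with the right action. For $x\in\fu$, the operator $x-\psi_L(x)$ is $\hbar$ times the derivative of the $U$-action. Hence $\xi\mapsto\xi(\one)$ identifies
\[
\sA(V)=(V\otimes\M)^{\fu,\psi_L}=(V\otimes\M)^U .
\]
Under this identification $z\xi$ is given by the action of $z\in\Uh(\fl)$. The action of $Z(L)$ gives a decomposition $\sA(V)=\bigoplus_\chi\sA(V)_\chi$. We have $D_\hbar(G/U,\psi_L)=\sA(\C[G])$, with $G$ acting by right translations. Its product $(a\one)(b\one)=ab\one$ is $\star$ followed by the multiplication of $\C[G]$.

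We use the following results of Kostant \cite{Ko}, both for $(\fg,\fn,\varphi)$ and for $(\fl,\fu_L,\psi_L)$. For the versions with $\hbar$ see \cite[\S\S4.2--4.3]{BF}.
\begin{enumerate}
\item[(K1)] $\cW$ is free over $\cZ$, and $\End_{\Uh(\fg)}(\cW)=\cZ$.
\item[(K2)] $\kappa(V)$ is free of rank $\dim V$ over $\cZ$ on either side, and evaluation $\cW\otimes_\cZ\kappa(V)\to V\otimes\cW$ is an isomorphism.
\item[(K3)] $\kappa(V)\otimes_\cZ\F$ is a direct sum of subspaces indexed by $\nu\in\Lambda$. The $\nu$-th has dimension $\dim V_\nu$, and the left action of $\cZ$ on it is through $\tau_\nu$.
\item[(K4)] The affine space of elements of $\fg^*$ that restrict to $\varphi$ on $\fn$ consists of regular elements. It is a trivial $\exp(\fn)$-torsor over $\fg^*/\!/G$.
\end{enumerate}

\subsection{Convolution}\label{sec:conv}
Put $A=\check T\times\mathbb G_m$, so that $H_A(\mathrm{pt})=S$, $H_{\hat L}(\mathrm{pt})=\cZ_L$ and $H_{\hat G}(\mathrm{pt})=\cZ$. The stack $\hat L\backslash\GrL$ has two maps to the classifying stack of $\hat L$. They make $\sH(V)=\bigoplus_\chi\sH(V)_\chi$ a $\cZ_L$-bimodule. We write the usual action of equivariant parameters on the right and the other action on the left. The sign of $\hbar$ is fixed so that, on the $A$-equivariant costalk at $t^\nu$, the left action of $z$ is multiplication by $\tau_\nu(z)$.

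Let $h\in\sH(V)$ and $b\in H_{\hat L}(\GrG,\IC_{V'})$. Their twisted external product is an $\hat L$-equivariant cohomology class of $\IC_V\mathbin{\tilde\boxtimes}\IC_{V'}$ with supports in
\[
\check L(\cK)\times^{\check L(\cO)}\GrG\ \subset\ \GrG\mathbin{\tilde\times}\GrG .
\]
Forgetting supports, and identifying $V\otimes V'$ with $V'\otimes V$, we get a class $b\star h\in H_{\hat L}(\GrG,\IC_{V'\otimes V})$. The twisted product is formed over the middle copy of $\hat L$, so
\begin{equation}\label{eq:balanced}
(bz)\star h=b\star(zh)\qquad(z\in\cZ_L).
\end{equation}
If we use a class $h'\in\sH(V')$ in place of $b$, the external product has supports in $\GrL\mathbin{\tilde\times}\GrL$, which multiplication maps to $\GrL$. This gives $h'\star h\in\sH(V'\otimes V)$. It is the product induced by the lax monoidal structure of $i_L^!$ \cite[\S2.2]{Ma}. We have ordered the factors so that equivariant parameters act by right multiplication, as the statement of Theorem~\ref{thm:main} requires. For $L=G$ these constructions give the structures in the next theorem.

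\begin{theorem}[{\cite[Theorem 6]{BF}}]\label{thm:BF}
There are isomorphisms of graded $\cZ$-bimodules $\kappa(V)\cong H_{\hat G}(\GrG,\IC_V)$, natural in $V$ and compatible with units and with $\star$.
\end{theorem}

The paper \cite{BF} is written for semisimple groups. The reductive case follows by passing to the isogeny $G_{\mathrm{sc}}\times Z(G)^\circ\to G$, since the statement is immediate for a torus.

\subsection{Admissible maps}
The module $\sB(V)=\kappa(V)\otimes_\cZ\cZ_L$ is a $(\cZ,\cZ_L)$-bimodule, free on the right. The product on $\kappa$ extends, right $\cZ_L$-linearly, to
\[
\star\colon\kappa(V')\times\sB(V)\to\sB(V'\otimes V).
\]
For a right $\cZ_L$-module $E$ write $E_\F=E\otimes_{\cZ_L}\F$. By (K3), $\sB(V)_\F=\bigoplus_\nu\sB_\nu$, where $\sB_\nu$ is the $\tau_\nu$-eigenspace of the left action of $\cZ$.

\begin{definition}\label{def:adm}
Let $\sE$ be $\sA$ or $\sH$. A natural family of injective $(\cZ,\cZ_L)$-bimodule maps $j\colon\sE(V)\to\sB(V)$ is \emph{admissible} if it has the following properties.
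\begin{enumerate}
\item[(a)] There is a decomposition $\sE(V)_\F=\bigoplus_\nu\sE_\nu$ with $j(\sE_\nu)=\sB_\nu$. The left action of $\cZ_L$ on $\sE_\nu$ is through $\tau_\nu$, and $\sE_\nu\subset(\sE(V)_\chi)_\F$ for $\nu\in\chi$.
\item[(b)] For every $\chi$, the right $\cZ_L$-module $\sB(V)/j(\sE(V)_\chi)$ is torsion-free.
\item[(c)] $j$ preserves the unit. If $e\in\sE(V)$, $e'\in\sE(V')$ and $j(e')=\sum_kx_k\otimes z_k$, then
\[
j(e'\star e)=\sum\nolimits_kx_k\star j(z_ke).
\]
\end{enumerate}
\end{definition}

\section{Equivariant localization}\label{sec:geom}

\subsection{The map $\iota$}
For a locally closed $A$-stable subset $Y\subset\GrG$, let $H(Y)$ be the $A$-equivariant cohomology of the $!$-restriction of $\IC_V$ to $Y$. We use three standard facts.
\begin{enumerate}
\item[(G1)] If $V$ is irreducible, all costalks of $\IC_V$ lie in degrees of one parity \cite[\S11]{Lu}.
\item[(G2)] Let $\check N\subset\check G$ be a maximal unipotent subgroup normalized by $\check T$. The $!$-restriction of $\IC_V$ to a semi-infinite orbit $\check N(\cK)t^\mu$ has ordinary cohomology in a single degree \cite[Theorem 3.5]{MV}. Hence $H(\check N(\cK)t^\mu)$ is free over $S$.
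\item[(G3)] For a prime $\fq\subset S$, let $A_\fq$ be the identity component of the common kernel of the characters of $A$ that lie in $\fq$. Then $H(Y^{A_\fq})_\fq\to H(Y)_\fq$ is an isomorphism \cite[Theorem 6.2]{GKM}.
\end{enumerate}

The Iwahori orbits in $\GrL$ are affine spaces, and the $!$-restriction of $\IC_V$ to each of them has constant cohomology sheaves. By (G1), for irreducible $V$ the ordinary cohomology of $i_L^!\IC_V$ therefore lies in degrees of one parity. So $i_L^!\IC_V$ is equivariantly formal: $\sH(V)_\chi$ is free of finite rank over $\cZ_L$, and $H(\GrL^\chi)=\sH(V)_\chi\otimes_{\cZ_L}S$. The same argument for $G$, together with Theorem~\ref{thm:BF}, gives
\[
H_{\hat L}(\GrG,\IC_V)=\sB(V),\qquad H(\GrG)=\sB(V)\otimes_{\cZ_L}S .
\]
Forgetting supports now defines a $(\cZ,\cZ_L)$-bimodule map $\iota\colon\sH(V)\to\sB(V)$.

\begin{proposition}\label{prop:iota}
The map $\iota$ is admissible.
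\end{proposition}

\begin{proof}[Proof of injectivity, (a) and (c)]
By (G3) for $\fq=0$, both $\sH(V)_\F$ and $\sB(V)_\F$ are identified with $\bigoplus_\nu H(\{t^\nu\})\otimes_S\F$, and $\iota$ becomes the identity. The left action on the $\nu$-th summand is through $\tau_\nu$. This proves (a). Since $\sH(V)$ is free, $\iota$ is injective.

The map $\iota$ clearly preserves the unit. By construction $\iota(h'\star h)=\iota(h')\star h$. If $\iota(h')=\sum x_k\otimes z_k$, then by \eqref{eq:balanced} this equals $\sum x_k\star(z_kh)$. Each $x_k$ is $\hat G$-equivariant, so its twisted product with any class on $\GrG$ is defined, and this product commutes with forgetting supports. Thus $x_k\star(z_kh)=x_k\star\iota(z_kh)$, which proves (c).
\end{proof}

\subsection{Saturation on the geometric side}
\begin{proof}[Proof of (b)]
Since $S$ is faithfully flat over $\cZ_L$, it suffices to show that the injection $H(\GrL^\chi)\to H(\GrG)$ has torsion-free cokernel. Its source is free, hence is the intersection of its localizations at the primes of height one. So we may localize at such a prime $\fq$.

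\emph{Step 1: the fixed locus.} The Iwahori orbit of $t^\nu$ in $\GrG$ is, $A$-equivariantly, a product of root subgroups $U_a\subset\check G(\cK)$ for distinct positive real affine roots $a=\check\gamma+n\hbar$. No two of these linear forms are proportional, so $\fq$ contains at most one pair $\pm a$ of real affine roots. If it contains none, the fixed locus of $A_\fq$ consists of the points $t^\nu$. Otherwise the fixed locus is
\begin{equation}\label{eq:fixed}
\bigsqcup\nolimits_\nu U_at^\nu=\bigsqcup\nolimits_\nu U_{-a}t^\nu .
\end{equation}
Its connected components are the orbits through the $t^\nu$ of the rank one group generated by $U_a$ and $U_{-a}$. Each is a point or a projective line. The two $A$-fixed points $t^\nu,t^\mu$ of such a line differ by a nonzero multiple of $\gamma$.

\emph{Step 2: intersection with $\GrL^\chi$.} Let $C$ be one of these lines. If $\gamma\in R_L$, the rank one group preserves $\GrL^\chi$, so $C\cap\GrL^\chi$ is empty or equal to $C$. If $\gamma\notin R_L$, then $\nu$ and $\mu$ differ on $Z(L)$. The closed $A$-stable set $C\cap\GrL^\chi$ then omits one of the two fixed points, so it is empty or equal to the other.

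\emph{Step 3: the cokernel.} By (G3) and the long exact sequences of cohomology with supports, the localized cokernel embeds in
\[
\bigoplus\nolimits_C H(C\setminus\GrL^\chi)_\fq ,
\]
where $C$ runs over the components of the fixed locus. We check that each summand is free. If $C\setminus\GrL^\chi=C$, the summand is a direct summand of the free module $H(\GrG)_\fq$.

By Step 2, the only other nonempty case is $C\setminus\{t^\nu\}=U_{a'}t^\mu$ with $a'=\pm a$. Choose $\check N$ with $U_{a'}\subset\check N(\cK)$. The orbits $\check N(\cK)t^\lambda$ are disjoint, so \eqref{eq:fixed} shows that $U_{a'}t^\mu$ is the whole fixed locus of $A_\fq$ in $\check N(\cK)t^\mu$. By (G3) the summand is $H(\check N(\cK)t^\mu)_\fq$, which is free by (G2).
\end{proof}

\section{Whittaker cohomology of $\M$}\label{sec:alg}

\subsection{The map $\theta$}
Put $d=\dim\fu_P$. For a $\Uh(\fg)$-module $X$ define
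\[
\V(X)=\Ext^d_{\Uh(\fg)}(\cW,X),\qquad Q(X)=X/\bar\fu_P^{\varphi}X .
\]
We regard elements of $\V(X)$ as morphisms $\cW\to X[d]$ in the derived category. Since $\bar\fu_P$ is an ideal of $\fn$, the Lie algebra $\fu_L$ acts on $Q(X)$.

\begin{lemma}\label{lem:V}
\begin{enumerate}
\item The map $\kappa(V)\otimes_\cZ\V(X)\to\V(V\otimes X)$, $x\otimes\sigma\mapsto(\id_V\otimes\sigma)\circ x$, is an isomorphism.
\item If $X$ is free over $\Uh(\bar\fu_P)$, then $\V(X)=Q(X)^{\fu_L,\psi_L}$, naturally in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By adjunction this is the composition map
\[
\Hom(N,\cW)\otimes_\cZ\Ext^d(\cW,X)\to\Ext^d(N,X)
\]
for $N=V^*\otimes\cW$. It is bijective for $N=\cW$ by (K1). By (K2), $V^*\otimes\cW$ is a finite direct sum of copies of $\cW$.

(2) The groups $\Ext^*(\cW,X)$ are the cohomology of the $\C[\hbar]$-Lie algebra $\fn[\hbar]$, with bracket $\hbar[\,,]$, where $x$ acts on $X$ by $x-\varphi(x)$. By Poincar\'e duality and the freeness of $X$, the cohomology of the ideal $\bar\fu_P[\hbar]$ is concentrated in degree $d$, where it equals $Q(X)\otimes\Lambda^d\bar\fu_P^*$. The Lie algebra $\fu_L$ acts trivially on the last factor, which we trivialize. Now apply the Hochschild--Serre spectral sequence.
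\end{proof}

The tensor identity and the PBW theorem give
\begin{equation}\label{eq:tensor}
V\otimes\M=\Uh(\fg)\otimes_{\Uh(\fp)}(V\otimes\cW_L)=\Uh(\bar\fu_P)\otimes_{\C[\hbar]}(V\otimes\cW_L).
\end{equation}
So $V\otimes\M$ is free over $\Uh(\bar\fu_P)$, and $Q(V\otimes\M)\cong V\otimes\cW_L$. Both are free right $\cZ_L$-modules.

Taking $V=\C$ and using (K1) for $\fl$, we find that $\V(\M)=\cW_L^{\fu_L,\psi_L}$ is free of rank one over $\cZ_L$. It is generated by the class $\omega$ of $\one$. Lemma~\ref{lem:V}(1) then identifies
\[
\sB(V)=\V(V\otimes\M),\qquad x\otimes z\longmapsto\bigl(\id_V\otimes(r_z\circ\omega)\bigr)\circ x .
\]
We define
\[
\theta\colon\sA(V)\to\sB(V),\qquad\theta(\xi)=\xi\circ\omega .
\]
This is a natural map of graded $(\cZ,\cZ_L)$-bimodules, with $\omega$ placed in degree $0$. By Lemma~\ref{lem:V}(2), $\sB(V)$ is a submodule of $Q(V\otimes\M)$, and \emph{$\theta(\xi)$ is the class of $\xi(\one)$ in $Q(V\otimes\M)$}.

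\begin{proposition}\label{prop:theta}
The map $\theta$ is admissible.
\end{proposition}

The proof occupies the rest of this section.

\begin{proof}[Proof of (c)]
Clearly $\theta(\id)=1\otimes1$. Under the identification above, $x'\star b=(\id_{V'}\otimes b)\circ x'$ for $x'\in\kappa(V')$ and $b\in\sB(V)$. So if $\theta(\xi')=\sum x_k\otimes z_k$, then
\[
\theta(\xi'\star\xi)=(\id\otimes\xi)\circ\xi'\circ\omega=\sum\nolimits_k\bigl(\id\otimes(\xi\circ r_{z_k}\circ\omega)\bigr)\circ x_k=\sum\nolimits_kx_k\star\theta(z_k\xi).\qedhere
\]
\end{proof}

\subsection{The fiber $\hbar=0$}
Identify $\fg^*$ with $\fg$ by an invariant form. Let $f_L\in\bar\fu_L$ represent $\psi_L$, let $e\in\fu_P$ represent $\varphi|_{\bar\fu_P}$, and put $\Upsilon=f_L+\ft+\fu_L\subset\fl$. Modulo $\hbar$, the quotient map $V\otimes\M\to Q(V\otimes\M)$ is the restriction of functions
\[
V\otimes\C[\Upsilon+\fu_P]\longrightarrow V\otimes\C[\Upsilon+e].
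\]
The ring $\cZ_L/\hbar=\C[\fc_L]$, where $\fc_L=\fl/\!/L$, acts through $\Upsilon+\fu_P\to\Upsilon\to\fc_L$. By (K4), we have $\Upsilon\cong U_L\times\fc_L$, and every element of $\Upsilon+e$ is regular in $\fg$.

\begin{lemma}\label{lem:classical}
Let $g\in\C[\fc_L]$, and let $s\in V\otimes\C[\Upsilon+\fu_P]/(g)$ be a $U_P$-invariant element whose image in $V\otimes\C[\Upsilon+e]/(g)$ is zero. If $g=0$, or if $s$ is an eigenvector of $Z(L)$, then $s=0$.
\end{lemma}

\begin{proof}
Put $\Gamma=Z(L)\ltimes U_P$, and consider the morphism of smooth $\Upsilon$-schemes
\[
m\colon\Gamma\times\Upsilon\to\Upsilon+\fu_P,\qquad(p,x)\mapsto\Ad(p)(x+e).
\]
It is smooth along $\Gamma\times\{x\}$ provided that
\begin{equation}\label{eq:tangent}
[\fz+\fu_P,\,x+e]=\fu_P .
\end{equation}
Let $y\in\ft$ be $L$-conjugate to the semisimple part of $x$. We verify \eqref{eq:tangent} in two cases.

\emph{Case 1: no root of $\fu_P$ vanishes on $y$.} Then $\ad(x+e)$ is invertible on $\fu_P$. In particular the restriction of $m$ to $U_P\times\Upsilon$ is already dominant, which proves the lemma for $g=0$.

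\emph{Case 2: exactly one positive root $\alpha$ vanishes on $y$, and it is a root of $\fu_P$.} Then $x$ is semisimple. By the Jordan decomposition in $\fp$, the element $x+e$ is $P$-conjugate to $y+n$ for some $n\in\fg_\alpha$. We have $n\neq0$, because $x+e$ is regular and $y$ is not. Both $\fz+\fu_P$ and $\fu_P$ are $P$-stable, so we may check \eqref{eq:tangent} for $y+n$. The operator $\ad(y+n)$ is invertible on the sum of the root spaces of $\fu_P$ other than $\fg_\alpha$. Also $[\fz,y+n]=\fg_\alpha$, since $\alpha|_\fz\neq0$. This proves \eqref{eq:tangent}.

Every other $y$ lies on two distinct root hyperplanes. So $m$ is smooth over an open subset $\Upsilon^\circ\subset\Upsilon$ whose complement has codimension at least two. The image $\Omega=m(\Gamma\times\Upsilon^\circ)$ is open, and it meets $x+\fu_P$ for every $x\in\Upsilon^\circ$.

Now let $g\neq0$ and let $s$ be an eigenvector of $Z(L)$. By equivariance, $m^*s=0$ modulo $g$. By faithful flatness, $s$ vanishes on the scheme $\Omega\cap\{g=0\}$. Each irreducible component of the hypersurface $\{g=0\}$ has the form $D+\fu_P$ for a divisor $D\subset\Upsilon$, so it meets $\Omega$. A hypersurface in an affine space has no embedded components. Hence $s=0$.
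\end{proof}

\subsection{Saturation on the algebraic side}\label{sec:alg-sat}
\begin{proof}[Proof of injectivity and (b)]
Write $X=V\otimes\M$ and $Q=Q(X)$, and let $\pi\colon X\to Q$ be the quotient map. Let $f\in\cZ_L$ be either zero or a homogeneous prime element.

\emph{Claim.} Let $\xi\in X/Xf$ be $U_P$-invariant, and if $f\ne0$ assume that it is an eigenvector of $Z(L)$. If $\pi(\xi)=0$ in $Q/Qf$, then $\xi=0$.

If $f$ is proportional to $\hbar$ and nonzero, this is Lemma~\ref{lem:classical} with $g=0$. Otherwise $X/Xf$ and $Q/Qf$ are free over the nonnegatively graded domain $\cZ_L/(f)$, in which $\hbar\ne0$. So they have no $\hbar$-torsion, and no nonzero element is divisible by every power of $\hbar$. If $\xi\ne0$, divide it by the largest possible power of $\hbar$. This preserves the hypotheses. The reduction of the result modulo $\hbar$ is nonzero, which contradicts Lemma~\ref{lem:classical} with $g=f\bmod\hbar$. The claim follows.

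For $f=0$ the claim shows that $\theta$ is injective. Let $f\neq0$, and suppose that $qf=\pi(\xi)$ with $q\in Q$ and $\xi\in\sA(V)_\chi\subset X$. By the claim, $\xi=\xi_1f$ for some $\xi_1\in X$. Since $X$ and $Q$ are torsion-free, $\xi_1\in\sA(V)_\chi$ and $q=\pi(\xi_1)$.

Thus no homogeneous prime element is a zero divisor on the graded module $Q/\pi(\sA(V)_\chi)$. A graded module with torsion has torsion killed by a nonzero homogeneous element, and the prime factors of that element are homogeneous. So this module is torsion-free, and so is its submodule $\sB(V)/\theta(\sA(V)_\chi)$.
\end{proof}

\subsection{The generic fiber}
\begin{proof}[Proof of (a)]
Put $\M_\nu=\M\otimes_{\cZ_L,\tau_\nu}\F$. The $P$-module $V$ has a filtration whose subquotients are the $Z(L)$-weight spaces $V_\chi$, with trivial action of $U_P$. By \eqref{eq:tensor}, together with (K2) and (K3) for $\fl$, the module $(V\otimes\M)_\F$ has a filtration with subquotients
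\[
\Uh(\fg)\otimes_{\Uh(\fp)}(V_\chi\otimes\cW_L)_\F\ \cong\ \bigoplus_{\nu\in\chi}\M_\nu^{\oplus\dim V_\nu}.
\]
The group $Z(L)$ acts on the generators of this subquotient through $\chi$. The center $\cZ$ acts on $\M_\nu$ through $\tau_\nu$, and these characters are distinct. So the eigenspaces of $\cZ$ split the filtration, compatibly with $Z(L)$.

The generators of the copies of $\M_\nu$ are $\psi_L$-Whittaker vectors. Since $\F$ is flat over $\cZ_L$, they span a subspace $\sA_\nu\subset(\sA(V)_\chi)_\F$. It has dimension $\dim V_\nu$, and the left action of $\cZ_L$ on it is through $\tau_\nu$. The map $\theta$ is injective and left $\cZ$-linear, so it embeds $\sA_\nu$ in $\sB_\nu$. The dimensions agree, so $\theta(\sA_\nu)=\sB_\nu$. By injectivity again, the $\sA_\nu$ span $\sA(V)_\F$. This completes the proof of Proposition~\ref{prop:theta}.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

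Let $j\colon\sE\to\sB$ be admissible. By (a), the module $j(\sE(V)_\chi)$ spans $\bigoplus_{\nu\in\chi}\sB_\nu$ over $\F$. By (b), it is the intersection of this span with $\sB(V)$. Propositions~\ref{prop:iota} and~\ref{prop:theta} therefore give
\[
\theta(\sA(V)_\chi)\ =\ \sB(V)\cap\bigoplus_{\nu\in\chi}\sB_\nu\ =\ \iota(\sH(V)_\chi).
\]
Both maps are injective, so
\[
\Psi_V:=\iota^{-1}\circ\theta\colon\ \sA(V)\xrightarrow{\ \sim\ }\sH(V)
\]
is a well-defined isomorphism of graded right $\cZ_L$-modules. It is natural in $V$ and preserves $\chi$-parts. Over $\F$ it maps $\sA_\nu$ to $\sH_\nu$, and the left action of $\cZ_L$ on both is through $\tau_\nu$. Since the modules are torsion-free, $\Psi_V$ is also left $\cZ_L$-linear.

Let $\xi\in\sA(V)$ and $\xi'\in\sA(V')$, and write $\theta(\xi')=\iota(\Psi_{V'}\xi')=\sum x_k\otimes z_k$. Property (c), for $\iota$ and then for $\theta$, gives
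\[
\iota(\Psi_{V'}\xi'\star\Psi_V\xi)=\sum\nolimits_kx_k\star\iota(z_k\Psi_V\xi)=\sum\nolimits_kx_k\star\theta(z_k\xi)=\theta(\xi'\star\xi).
\]
So the maps $\Psi_V$ preserve $\star$. They also preserve the unit.

Finally put $\Psi=\Psi_{\C[G]}$. By naturality with respect to the multiplication and the unit of $\C[G]$, it is an isomorphism of $\cZ_L$-algebras. By naturality with respect to left translations, it is $G$-equivariant. On the summand $V^*\otimes V\subset\C[G]$, for $V$ irreducible, it is $\id_{V^*}\otimes\Psi_V$. This proves Theorem~\ref{thm:main} and the compatibilities stated in Remark~\ref{rem:norm}. \qed

\begin{remark}[Rank one]
Saturation holds only for one $\chi$ at a time. Take $G=SL_2$ with standard basis $e,h,f$ of $\fg$, and let $L=T$ and $\varphi(f)=1$. Let $V$ be the standard representation, with highest weight vector $v_0$ and $v_1=fv_0$. Then $h\one=\one(y-\hbar)$, and $\sA(V)$ has the basis
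\[
v_0\otimes\one,\qquad v_1\otimes\one(y-\hbar)-v_0\otimes f\one .
\]
The map $\theta$ sends these to $v_0$ and $v_1y-v_0$ in $\sB(V)=V\otimes S$. Each spans a saturated line, while together they have cokernel $S/(y)$. On the geometric side they are, up to scalars, the classes of the two fixed points in $H_A(\mathbb P^1)$.
\end{remark}

\end{document}
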